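\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Kre}{Kre}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{table}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf On triangle-free Krein graphs,\\ extensions of symmetric designs and their lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:}
A Krein graph $\Kre(r)$ is a triangle-free strongly regular graph with the parameters
$(r^2(r+3)^2,\,r(r^2+3r+1),\,0,\,r(r+1))$.
For $r\ge2$, its existence is equivalent to that of an extendable symmetric design in the
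non-Hadamard infinite family of Cameron's theorem (1973).
The graph exists for $r=1,2$ and does not exist for $r=3$. To our knowledge, no case with $r\ge5$ had been decided.

We prove that $\Kre(r)$ does not exist for any $r\equiv4\pmod 8$. In particular, there is no strongly regular graph
with the parameters $(784,116,0,20)$ or $(32400,2172,0,156)$.
The result follows from a congruence for $3$-designs whose block intersections are divisible by~$4$,
which is obtained from the third power moment of a characteristic vector of a unimodular lattice.
No computer is used. The other residue classes of $r$ remain open.

\section{Introduction}
\label{sec_introduction}

A strongly regular graph with the parameters $(n,d,\lambda,\mu)$ is a $d$-regular graph on $n$ vertices in which two adjacent
vertices have $\lambda$ common neighbors and two distinct non-adjacent vertices have $\mu$ common neighbors.
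Only seven primitive examples without triangles are known, see e.g.~\cite{BvM}.
A classical series of candidates is given by the parameters
\begin{equation}
  \label{eq_graph}
  \bigl(r^2(r+3)^2,\;r(r^2+3r+1),\;0,\;r(r+1)\bigr),\qquad r\ge1,
\end{equation}
which are of negative Latin square type in the sense of Mesner \cite{Mesner}.
They attain one of the Krein bounds, see \cite{CGS}, and a graph with these parameters is called a
\emph{Krein graph} $\Kre(r)$. For $r=1$ and $r=2$ we get the Clebsch graph and the Higman--Sims graph.
The same series occurs in Jaeger's work on spin models for the Kauffman polynomial \cite{Jaeger} and in Nomura's
classification of the $2$-homogeneous bipartite distance-regular graphs \cite{Nomura}.

In design theory, it arises from the question which symmetric designs are \emph{extendable}, i.e., are the derived design of a
$3$-design at a point.

\begin{theorem}[Cameron \cite{Cameron}]
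  \label{thm_cameron}
  The parameters of a non-trivial extendable symmetric $2$-design are one of the following.
  \begin{enumerate}[(i)]
    \item $(4\lambda+3,\,2\lambda+1,\,\lambda)$,
    \item $\bigl((\lambda+2)(\lambda^2+4\lambda+2),\,\lambda^2+3\lambda+1,\,\lambda\bigr)$,
    \item $(111,11,1)$,
    \item $(495,39,3)$.
  \end{enumerate}
\end{theorem}

The designs in Case~(i) are the Hadamard designs, all of which are extendable, and Case~(iii) does not occur \cite{Lam}.
An extendable design in Case~(ii) exists if and only if $\Kre(\lambda+1)$ exists, see \cite[Chapter~5]{CvL}.

The nonexistence of $\Kre(3)$ was proved by Gavrilyuk and Makhnev \cite{GM}. It also follows from the computer
classification of the biplanes on $56$ points by Kaski and \"Osterg\aa rd \cite{KO}. For more recent results around this case we refer to
\cite{Akiyama,MT}. The possible automorphisms of $\Kre(4)$ were studied in \cite{Gavrilyuk}, and its nonexistence is asserted
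by Makhnev in \cite{Makhnev}. As far as we know, the correctness of that proof has been questioned, cf.~\cite{BvM}, and we make no use of it.
We are not aware of a result deciding any case with $r\ge5$.

Here we settle the existence problem for a whole residue class.

\begin{theorem}
  \label{thm_main}
  Let $r$ be a positive integer with $r\equiv4\pmod8$. Then there is no Krein graph $\Kre(r)$, and there is no
  $3$-$\bigl(r(r^2+3r+1),\,r(r+1),\,r-1\bigr)$ design.
  Thus, Case~(ii) of Theorem~\ref{thm_cameron} does not occur for $\lambda\equiv3\pmod8$.
\end{theorem}

Two earlier lines of work are close to our proof. Calderbank \cite{Calderbank} and Blokhuis and Calderbank \cite{BC} derived
congruences for $2$-designs from the divisibility of their block intersections, using self-dual codes and the Smith normal form.
Bannai, Munemasa and Venkov \cite{BMV} excluded tight spherical designs by applying moment identities to the dual of the lattice
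generated by the design. The idea of substituting a characteristic vector into such identities is taken from Nebe and Venkov \cite{NV},
who used it for tight spherical $7$-designs. In those papers, the moments are also needed to control the determinant of the lattice.
In our situation the lattice lies in $\Q^v$ with the standard inner product. So it always has a unimodular overlattice, and no
assumption on the odd prime divisors of $r$ is required.

Section~\ref{sec_preliminaries} provides the facts on designs, graphs and lattices that we need.
The general congruence, Theorem~\ref{thm_congruence}, is proved in Section~\ref{sec_divisibility}.
In Section~\ref{sec_parameters} we deduce Theorem~\ref{thm_main}, draw consequences for related structures and state what is left open.

\section{Preliminaries}
\label{sec_preliminaries}

We write $\nu$ for the $2$-adic valuation on $\Q$, with $\nu(0)=\infty$, and $\Z_{(2)}$ for the ring of rational numbers with odd
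denominator. The identity matrix and the all-one matrix are denoted by $I$ and $J$.

\subsection{Designs and their power moments}

A $t$-$(v,k,\lambda)$ \emph{design} is a family of $k$-subsets, called \emph{blocks}, of a set of $v$ \emph{points} such that every
$t$-subset lies in exactly $\lambda\ge1$ blocks. For $0\le i\le t$, every $i$-subset then lies in the same number $\lambda_i$ of blocks.
In particular, $\lambda_0$ is the number of all blocks. For $t=3$ we have
\begin{equation}
  \label{eq_lambdas}
  \lambda_3=\lambda,\qquad
  \lambda_2=\lambda_3\,\frac{v-2}{k-2},\qquad
  \lambda_1=\lambda_2\,\frac{v-1}{k-1},\qquad
  \lambda_0=\lambda_1\,\frac{v}{k},
\end{equation}
and we abbreviate
\begin{equation}
  \label{eq_Delta}
  \Delta=\lambda_1-3\lambda_2+2\lambda_3=\lambda\,\frac{(v-k)(v-2k)}{(k-1)(k-2)}.
\end{equation}

The coordinates of $\Q^v$ are indexed by the points. For $x\in\Q^v$ and a block $B$ we set
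\[
  x(B)=\sum_{P\in B}x_P\qquad\text{and}\qquad s_j(x)=\sum_P x_P^{\,j}.
\]
The following standard identities are the counterpart of the power moments of a linear code \cite{Pless}.

\begin{lemma}
  \label{lem_moments}
  For every $3$-design on $v$ points and every $x\in\Q^v$, writing $s_j=s_j(x)$, we have
  \begin{align}
    \sum_B x(B)   &= \lambda_1s_1, \label{eq_m1}\\
    \sum_B x(B)^2 &= \lambda_2s_1^2+(\lambda_1-\lambda_2)s_2, \label{eq_m2}\\
    \sum_B x(B)^3 &= \lambda_3s_1^3+3(\lambda_2-\lambda_3)s_1s_2+\Delta s_3. \label{eq_m3}
  \end{align}
\end{lemma}

\begin{proof}
  Let $P,Q,R$ be points, not necessarily distinct, and let $\delta$ be the Kronecker symbol.
  The numbers of blocks containing $\{P\}$, $\{P,Q\}$ and $\{P,Q,R\}$ are $\lambda_1$,
  $\lambda_2+(\lambda_1-\lambda_2)\delta_{PQ}$ and
  \[
    \lambda_3+(\lambda_2-\lambda_3)(\delta_{PQ}+\delta_{PR}+\delta_{QR})+\Delta\,\delta_{PQ}\delta_{PR},
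  \]
  respectively. Multiply these numbers by $x_P$, $x_Px_Q$ and $x_Px_Qx_R$, and sum over the points.
\end{proof}

\subsection{Krein graphs and their designs}

In this subsection, $r\ge2$ is an integer and
\begin{equation}
  \label{eq_vk}
  v=r(r^2+3r+1),\qquad k=r(r+1).
\end{equation}
We note the factorizations
\begin{equation}
  \label{eq_factor}
  \begin{aligned}
    v-1&=(r+1)(r^2+2r-1), &\qquad v-2&=(r+2)(k-1),\\
    v-k&=r^2(r+2),        &       k-2&=(r+2)(r-1).
  \end{aligned}
\end{equation}
By Equation~\eqref{eq_lambdas}, a $3$-$(v,k,r-1)$ design has $\lambda_2=k-1$ and $\lambda_1=v-1$. Its derived designs are the
symmetric designs in Case~(ii) of Theorem~\ref{thm_cameron} with $\lambda=r-1$.
The next two lemmas are well known, see \cite{CvL}. We include the short proofs.

\begin{lemma}
  \label{lem_intersections}
  A $2$-$(v,k,k-1)$ design is a $3$-$(v,k,r-1)$ design if and only if any two of its blocks meet in $0$ or $r$ points.
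\end{lemma}

\begin{proof}
  A point $P$ lies in $v-1$ blocks. Let $N$ be the square incidence matrix whose rows are indexed by these blocks and whose columns
  are indexed by the points different from $P$. All row and column sums of $N$ equal $k-1$, so $N$ commutes with the invertible
  matrix $M=r^2I+(r-1)J$. The diagonal entries of $M$ equal $k-1$.
  Hence the intersection property says that $NN^\top=M$ for all $P$, and the $3$-design property says that $N^\top N=M$ for all $P$.
  Each of these equations holds if and only if $N$ is invertible and $N^\top=N^{-1}M=MN^{-1}$.
\end{proof}

\begin{lemma}
  \label{lem_graph_design}
  If $\Kre(r)$ exists, then there is a $3$-$(v,k,r-1)$ design.
\end{lemma}

\begin{proof}
  The graph has valency $v$, and two non-adjacent vertices have $k$ common neighbors.
  Fix a vertex $\infty$ and take its neighbors as the points. Each vertex at distance $2$ from $\infty$ defines a block,
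  consisting of the $k$ points adjacent to it. Two points are non-adjacent, so they lie in $k-1$ blocks.
  This gives a $2$-$(v,k,k-1)$ design with $v(v-1)/k$ blocks.

  Fix a block $B$. In the graph, it is adjacent to $v-k$ other blocks, and these are disjoint from $B$ as there are no triangles.
  By \eqref{eq_factor}, the number of the remaining blocks $B'\ne B$ is
  \[
    m=\frac{v(v-1)}{k}-1-(v-k)=(r+1)(r+2)(k-1).
  \]
  Double counting shows that their intersection sizes $i=\#(B\cap B')$ satisfy
  \[
    \sum i=k(v-2)=mr\qquad\text{and}\qquad \sum i(i-1)=k(k-1)(k-2)=mr(r-1).
  \]
  Therefore $\sum(i-r)^2=0$, and Lemma~\ref{lem_intersections} applies.
\end{proof}

\subsection{Lattices and characteristic vectors}

Now let $v$ be any positive integer. A \emph{lattice} is a finitely generated subgroup $L$ of $\Q^v$ of rank $v$.
With respect to the standard inner product, its \emph{dual} is
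$L^*=\{x\in\Q^v\mid x\cdot u\in\Z\text{ for all }u\in L\}$. For lattices $L$ and $L'$ we have $L^{**}=L$,
$(L+L')^*=L^*\cap L'^*$ and $(L\cap L')^*=L^*+L'^*$.
The lattice $L$ is \emph{integral} if $L\subseteq L^*$ and \emph{unimodular} if $L=L^*$.

\begin{lemma}[Folklore]
  \label{lem_overlattice}
  Every integral lattice $L$ in $\Q^v$ is contained in a unimodular lattice.
\end{lemma}

\begin{proof}
  Let $U=L+(\Z^v\cap L^*)$. Then
  \[
    U^*=L^*\cap(\Z^v+L)=(L^*\cap\Z^v)+L=U,
  \]
  where the second step is the modular law, which applies since $L\subseteq L^*$.
\end{proof}

A \emph{characteristic vector} of a unimodular lattice $U$ is a vector $w\in U$ such that $w\cdot u\equiv u\cdot u\pmod2$ for all
$u\in U$.

\begin{lemma}[van der Blij, see {\cite[Chapter~II, \S5]{MH}}]
  \label{lem_blij}
  Every unimodular lattice in $\Q^v$ has a characteristic vector $w$, and each such vector satisfies $w\cdot w\equiv v\pmod8$.
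\end{lemma}

\section{Divisibility for $3$-designs with doubly even intersections}
\label{sec_divisibility}

In this section, $v$ and $k$ are not assumed to be of the form \eqref{eq_vk}. We say that a design has
\emph{doubly even intersections} if $\#(B\cap B')$ is divisible by $4$ for all blocks $B$ and $B'$.
First we construct the vector to which the power moments will be applied.

\begin{lemma}
  \label{lem_vector}
  Let $\cD$ be a design on $v$ points with doubly even intersections and block size $k\equiv4\pmod8$.
  Then there is a vector $w\in\Z^v$ such that
  \[
    s_2(w)\equiv v\pmod8\qquad\text{and}\qquad w(B)\equiv2\pmod4\quad\text{for all blocks }B.
  \]
\end{lemma}

\begin{proof}
  Let $e_P$ be the unit vector of the point $P$, and let $e_B=\sum_{P\in B}e_P$ for a block $B$.
  Consider the lattice $L$ generated by all vectors $2e_P$ and $\frac12e_B$. The inner products
  \[
    2e_P\cdot2e_Q\in\{0,4\},\qquad 2e_P\cdot\tfrac12e_B\in\{0,1\},\qquad
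    \tfrac12e_B\cdot\tfrac12e_{B'}=\tfrac14\,\#(B\cap B')
  \]
  are integers, so $L$ is integral. By Lemma~\ref{lem_overlattice}, it is contained in a unimodular lattice $U$.
  By Lemma~\ref{lem_blij}, $U$ has a characteristic vector $w$, and $s_2(w)=w\cdot w\equiv v\pmod8$.

  The vector $2e_P\in U$ has the even norm $4$. Thus $w\cdot2e_P=2w_P$ is an even integer, which shows $w\in\Z^v$.
  The vector $\frac12e_B\in U$ has the odd norm $k/4$. Thus $w\cdot\frac12e_B=\frac12w(B)$ is an odd integer.
\end{proof}

\begin{theorem}
  \label{thm_congruence}
  Let $\cD$ be a $3$-$(v,k,\lambda)$ design with doubly even intersections, where $v\equiv k\equiv4\pmod8$ and $\lambda$ is odd. Then
  \[
    v\equiv k\pmod{64}.
  \]
\end{theorem}

\begin{proof}
  We have $\nu(v)=\nu(k)=2$, $\nu(v-1)=\nu(k-1)=0$ and $\nu(v-2)=\nu(k-2)=1$.
  So by Equation~\eqref{eq_lambdas}, all of $\lambda_0,\ldots,\lambda_3$ are odd.

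  Let $w$ be the vector from Lemma~\ref{lem_vector} and $s_j=s_j(w)$. Equation~\eqref{eq_m1} gives
  $\lambda_1s_1\equiv2\lambda_0\pmod4$, so that $s_1\equiv2\pmod4$. Moreover, $s_2\equiv v\equiv4\pmod8$, and
  $s_3\equiv s_1\pmod2$ since $w$ has integer entries. In summary,
  \begin{equation}
    \label{eq_valuations}
    \nu(s_1)=1,\qquad \nu(s_2)=2,\qquad \nu(s_3)\ge1.
  \end{equation}
  Define $x\in\Q^v$ by $x_P=w_P-s_1/v$. Then $s_1(x)=0$, and Equations~\eqref{eq_m1} and~\eqref{eq_m3} for $x$ read
  \begin{equation}
    \label{eq_centered}
    \sum_Bx(B)=0\qquad\text{and}\qquad \sum_Bx(B)^3=\Delta\,s_3(x).
  \end{equation}
  We compare the valuations of the two sides of the second equation.

  For the left hand side, note that $x(B)=w(B)-ks_1/v$ is the difference of two rational numbers of valuation exactly~$1$.
  Hence $y_B=x(B)/4$ lies in $\Z_{(2)}$. Each $y\in\Z_{(2)}$ satisfies $y^3-y\in2\Z_{(2)}$, and $\sum_By_B=0$ by
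  \eqref{eq_centered}. Therefore
  \begin{equation}
    \label{eq_128}
    \sum_Bx(B)^3=64\sum_B\left(y_B^3-y_B\right)\in128\,\Z_{(2)}.
  \end{equation}

  For the right hand side, we expand
  \[
    s_3(x)=\sum_P\Bigl(w_P-\frac{s_1}{v}\Bigr)^3=s_3-\frac{3s_1s_2}{v}+\frac{2s_1^3}{v^2}.
  \]
  By \eqref{eq_valuations}, the first term has valuation at least $1$, the second has valuation $1+2-2=1$, and the third has valuation
  $1+3-4=0$. So $\nu(s_3(x))=0$.

  Now \eqref{eq_centered} and \eqref{eq_128} yield $\nu(\Delta)\ge7$. As $v-2k\equiv4\pmod8$, Equation~\eqref{eq_Delta} gives
  $\nu(\Delta)=\nu(v-k)+2-1$. We conclude that $\nu(v-k)\ge6$.
\end{proof}

\begin{remark}
  \label{rem_second_moment}
  The same argument can be run with the second moment. Here $s_2(x)=s_2-s_1^2/v$ has valuation $0$ and
  $\sum_Bx(B)^2\in32\,\Z_{(2)}$. So Equation~\eqref{eq_m2} shows that $32$ divides $\lambda_1-\lambda_2=\lambda_2(v-k)/(k-1)$,
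  which only gives $v\equiv k\pmod{32}$. The parameters in Theorem~\ref{thm_main} do satisfy this weaker congruence, so the third
  moment is essential to our proof.
\end{remark}

\section{Infeasible parameters of Krein graphs and related structures}
\label{sec_parameters}

We return to the parameters $v$ and $k$ in \eqref{eq_vk}.

\subsection{The case $r\equiv4\pmod 8$}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
  Assume that $\cD$ is a $3$-$(v,k,r-1)$ design with $r\equiv4\pmod8$.
  Both $v$ and $k$ are odd multiples of $r$, so $v\equiv k\equiv4\pmod8$, and $\lambda=r-1$ is odd.
  By Lemma~\ref{lem_intersections}, two blocks meet in $0$ or $r$ points, so $\cD$ has doubly even intersections.
  Theorem~\ref{thm_congruence} gives $\nu(v-k)\ge6$. However, by \eqref{eq_factor},
  \[
    \nu(v-k)=2\nu(r)+\nu(r+2)=5,
  \]
  which is a contradiction. So there is no such design, and by Lemma~\ref{lem_graph_design} there is no $\Kre(r)$.
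\end{proof}

The smallest excluded parameters are listed in Table~\ref{table_excluded}.

\begin{table}[ht]
  \centering
  \caption{The first parameters excluded by Theorem~\ref{thm_main}}
  \label{table_excluded}
  \medskip
  \begin{tabular}{rll}
    $r$ & strongly regular graph & $3$-design\\ \hline
    $4$  & $(784,116,0,20)$       & $3$-$(116,20,3)$\\
    $12$ & $(32400,2172,0,156)$   & $3$-$(2172,156,11)$\\
    $20$ & $(211600,9220,0,420)$  & $3$-$(9220,420,19)$\\
    $28$ & $(753424,24332,0,812)$ & $3$-$(24332,812,27)$
  \end{tabular}
\end{table}

Several other structures are ruled out along with the Krein graphs. The analogues of Parts~(a) and~(b) below for $r=3$ are found in
\cite{MT}. The array in Part~(c) is the one of diameter $5$ in the classification of Nomura \cite{Nomura}.

\begin{corollary}
  \label{cor_related}
  For $r\equiv4\pmod8$, none of the following exists.
  \begin{enumerate}[(a)]
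    \item A quasi-symmetric $2$-$(v,k,k-1)$ design with the intersection numbers $0$ and $r$.
    \item A symmetric $2$-$\bigl(1+v(v-1)/k,\,v,\,k\bigr)$ design in which any three distinct blocks meet in $0$ or $r$ points
          (a quasi-$3$ design).
    \item A distance-regular graph with the intersection array
          \[
            \{v,\,v-1,\,v-k,\,k,\,1;\;1,\,k,\,v-k,\,v-1,\,v\}.
          \]
  \end{enumerate}
\end{corollary}

\begin{proof}
  Part~(a) follows from Lemma~\ref{lem_intersections} and Theorem~\ref{thm_main}.
  In Part~(b), the intersections of a fixed block with all other blocks would form a design as in Part~(a).
  A graph as in Part~(c) is an antipodal double cover of diameter~$5$. By \cite[Proposition~4.2.2]{BCN}, its folded graph is
  distance-regular with the intersection array $\{v,v-1;1,k\}$, so it would be a Krein graph $\Kre(r)$.
\end{proof}

\subsection{The remaining cases}

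Our results do not complete the classification of the extendable symmetric designs. Theorem~\ref{thm_congruence} applies neither
to the values $r\not\equiv4\pmod8$ nor to the $3$-$(496,40,3)$ design from Case~(iv) of Theorem~\ref{thm_cameron}, whose block size is
divisible by $8$. The smallest Krein graph left undecided is $\Kre(5)$, with the parameters $(1600,205,0,30)$.
It remains a research problem to find an obstruction for odd $r$, and to decide whether $\Kre(r)$ exists for any $r\ge5$.

\end{document}
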